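\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Propagation of analyticity]{Propagation of analyticity for fully nonlinear dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spatial analyticity propagates with infinite speed in smooth solutions of fully nonlinear dispersive equations on the line. For scalar equations of any odd order $N$, data which are analytic on a right half-line, or decay there like $\exp(-\delta x^{1/(N-1)})$, produce solutions which are real analytic everywhere at positive times. Neither the regularity class nor the exponent can be improved. For dispersive systems of any order $N\ge2$, the analytic singular support of a solution is a union of horizontal lines. No smallness, integrability or conservation law is required.
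\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the analyticity in $x$ of real solutions to
\begin{equation}\label{EQ}
\p_tu=F(\bu),\qquad \bu=(u,\p_xu,\dots,\p_x^Nu),\qquad N\ge2,
\end{equation}
where $F=F(z_0,\dots,z_N)$ is real analytic on an open set $\mathcal O$. The scalar equations of odd order in this class include the generalized KdV equations, the KdV hierarchy, the quasilinear equations of KdV type, and the fifth order models
\begin{equation}\label{KDV5}
\p_tu-\p_x^5u+c_1u^2\p_xu+c_2\p_xu\p_x^2u+c_3u\p_x^3u=0 .
\end{equation}
For vector valued $u$ the class also contains quasilinear Schr\"odinger equations and the Euler--Korteweg system.

Kato \cite{Ka} discovered that KdV solutions become smooth if their data decay exponentially on the right. Craig, Kappeler and Strauss \cite{CKS} found a gain of regularity for fully nonlinear equations of third order. In fifth order the following is known.

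\begin{TA}[Isaza, Linares and Ponce \cite{ILP1}]
Let $Q_0,Q_1$ be polynomials in $(u,\p_xu,\p_x^2u)$ whose terms have degree at least one and two, respectively. Let $u\in C([0,T];H^6(\R))$ solve $\p_tu-\p_x^5u+Q_0\p_x^3u+Q_1=0$. If $e^{\beta x}u_0\in L^2(\R)$ with $\beta>0$, then $e^{\beta x}u\in C((0,T);H^\infty(\R))$.
\end{TA}

The same authors showed in \cite{ILP2} that for the generalized KdV equations, Sobolev regularity on a right half-line spreads at once over the whole line. Segata and Smith carried this over to the solutions of \eqref{KDV5} constructed by Kwon \cite{Kw}.

\begin{TB}[Segata and Smith \cite{SeSm}]
Let $s>5/2$ and $u_0\in H^s(\R)$, and let $u\in C([0,T];H^s(\R))$ be the unique solution of \eqref{KDV5} with $\p_x^3u\in L^1([0,T];L^\infty(\R))$. If $\p_x^lu_0\in L^2(x_0,\infty)$, then for all $m\le l$, $\nu\ge0$ and $x_1>x_0$,
\[
\sup_{0\le t\le T}\int_{x_1-\nu t}^\infty(\p_x^mu)^2(x,t)\,dx<\infty .
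\]
\end{TB}

Later work treats quasilinear equations of third order \cite{LPS}, fractional regularity \cite{KLPV}, and semilinear equations of higher order \cite{Sh,GR}. These theorems gain finitely many derivatives at a time, and their strongest conclusion is $C^\infty$ regularity.

Results in the analytic category have needed more structure. Kato and Masuda \cite{KM} proved that analyticity on the whole line persists for semilinear equations. The smoothing theorems of de Bouard, Hayashi and Kato \cite{BHK} and of Kato and Ogawa \cite{KO} use the scaling vector field, and they impose conditions on $(x\p_x)^ku_0$ on all of $\R$. Tarama \cite{Ta} and Rybkin \cite{Ry} obtained analyticity of KdV solutions from decay like $e^{-\delta x^{1/2}}$, by inverse scattering. As far as we know, the analytic version of Theorem B has not been proved for \eqref{KDV5} or for the generalized KdV equations, and no analytic smoothing theorem has been available for fully nonlinear equations of KdV type. We prove both, in every odd order.

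For the first two theorems $u$ is scalar, $N=2j+1$, $0\in\mathcal O$ and $F(0)=0$. Writing $F_l=\p F/\p z_l$, we assume
\begin{equation}\label{H}
(-1)^jF_N>0\ \text{ on }\mathcal O,\qquad F_l(0)=0\ \text{ for even }l\ge2 .
\end{equation}
The first condition makes short waves travel to the left. The second excludes linear diffusion. A special role is played by the equations with
\begin{equation}\label{SL}
F=\sum_{l\text{ odd}}\alpha_lz_l+G(z_0,\dots,z_\ell),\qquad \ell=2\lfloor j/2\rfloor+1,
\end{equation}
where the $\alpha_l$ are constants. These include the generalized KdV equations and \eqref{KDV5}. A smooth solution on $[0,\infty)\times[0,T]$ is said to be \emph{of class} $\mathcal C_b$ if $\bu$ stays in a compact subset of $\mathcal O$ and
\[
\sup_{0\le t\le T}\|(1+x)^b\p_x^ku(t)\|_{L^2(0,\infty)}<\infty\qquad\text{for each }k\ge0 .
\]
Nothing is assumed about the growth of these norms in $k$, and no boundary condition is imposed at $x=0$.

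\begin{theorem}\label{T1}
Assume \eqref{H}. Let $u$ be a solution of class $\mathcal C_b$, where either $b>1$, or $b=0$ and $F$ has the form \eqref{SL}. Suppose that
\begin{equation}\label{AN}
\|(1+x)^b\p_x^ku_0\|_{L^2(0,\infty)}\le C_0^{k+1}k!\qquad\text{for all }k\ge0 .
\end{equation}
Then there is a constant $C$ such that for all $k\ge0$ and $0<x_1\le1$,
\[
\sup_{0\le t\le T}\|(1+x)^b\p_x^ku(t)\|_{L^2(x_1,\infty)}\le C\,(C/x_1)^k\,k! .
\]
\end{theorem}

The speed of propagation is infinite because the theorem applies to $u(x+x_0-\nu t,t)$ for every $\nu$. Indeed this change of variables replaces $F$ by $F-\nu z_1$, which preserves \eqref{H} and \eqref{SL}.

In the second theorem, decay takes the place of analyticity.

\begin{theorem}\label{T2}
Assume \eqref{H}, and let $u$ be a solution of class $\mathcal C_b$ with $b>1$. Suppose that $e^{\delta x^{1/2j}}u_0\in L^2(0,\infty)$ for some $\delta>0$. Then there is a constant $C$ such that for all $k\ge0$, $0<x_1\le1$ and $0<t\le T$,
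\[
\|\p_x^ku(t)\|_{L^2(x_1,\infty)}\le C\Big(\frac{C}{tx_1}\Big)^kk! .
\]
\end{theorem}

\begin{remark}\label{SHARP}
In Theorem \ref{T1} the hypothesis \eqref{AN} cannot be weakened to Gevrey regularity of any order greater than one. In Theorem \ref{T2} the exponent $1/2j$ cannot be lowered. Both facts are proved in Section \ref{S6}.
\end{remark}

The third theorem is purely local, and it does not require the waves to travel in one direction. Let $u$ take values in $\R^D$, let $N\ge2$ be arbitrary, and put $A=(\p F/\p z_N)(\bu)$. We say that \eqref{EQ} is \emph{dispersive along $u$} if $A$ is invertible and there is a smooth positive definite symmetric matrix $P(x,t)$ such that
\begin{equation}\label{DISP}
PA^{-1}\text{ is symmetric for odd $N$, and antisymmetric for even $N$.}
\end{equation}
This holds whenever the eigenvalues of $i^NA$ are simple, nonzero and purely imaginary. It covers
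\begin{itemize}
\item all scalar equations of odd order with $F_N\ne0$;
\item the equations $i\p_tu+\alpha\p_x^2u+\beta\p_x^2\bar u=f$, where $\alpha,\beta,f$ are real analytic functions of $(u,\p_xu)$, $\alpha$ is real and $|\beta|<|\alpha|$;
\item the Euler--Korteweg system with positive density and capillarity, written for the density and the velocity potential.
\end{itemize}
Let $\operatorname{Sing}u$ be the set of points having no space-time neighborhood on which $|\p_x^ku|\le C^{k+1}k!$ for some $C$ and all $k$.

\begin{theorem}\label{T3}
Let $J,I$ be open intervals, and let $u\in C^\infty(J\times I)$ be a solution along which \eqref{EQ} is dispersive. Suppose that for one point $x_1\in J$,
\begin{equation}\label{SEG}
|\p_x^ku(x_1,t)|\le C_0^{k+1}k!\qquad\text{for all }k\ge0,\ t\in I .
\end{equation}
Then $\operatorname{Sing}u$ is empty. Consequently, for any smooth solution on $J\times I$ along which \eqref{EQ} is dispersive, $\operatorname{Sing}u=J\times\mathcal T$ for a relatively closed set $\mathcal T\subset I$.
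\end{theorem}

Smooth singularities of linear Schr\"odinger type equations are known to propagate at fixed time \cite{BM,La}, and there is a linear analytic theory as well \cite{RZ}. The closest nonlinear results known to us are those of Alinhac and M\'etivier \cite{AM} on hyperbolic systems, and of Laurent and Loyola \cite{LL} on analyticity in time for semilinear waves.

\begin{remark}
The three theorems pass from smoothness to analyticity in $x$. For rough data they must be combined with a $C^\infty$ result such as Theorem A or B, as in the first two corollaries.
\end{remark}

\begin{corollary}\label{C1}
In the setting of Theorem B, suppose that $\|\p_x^ku_0\|_{L^2(x_0,\infty)}\le C_0^{k+1}k!$ for some $x_0$ and all $k$. Then $u(\cdot,t)$ is real analytic on $\R$ for every $t\in(0,T]$. If two such solutions agree, at one positive time, on a set with a finite accumulation point, then they are identical.
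\end{corollary}

Thus an arbitrary compactly supported $H^s$ perturbation of a datum satisfying this bound, such as the zero datum, produces an analytic solution.

\begin{corollary}\label{C2}
The solutions in Theorem A are real analytic in $x\in\R$ for $0<t<T$.
\end{corollary}

\begin{corollary}\label{C3}
Assume \eqref{H}, and let $u\in C([0,T];\mathcal S(\R))$ solve \eqref{EQ} with $\bu$ in $\mathcal O$. If a translate of $u_0$ satisfies \eqref{AN} with some $b>1$, or the decay hypothesis of Theorem \ref{T2}, then $u(\cdot,t)$ is real analytic on $\R$ for every $t\in(0,T]$.
\end{corollary}

This applies to every member of the KdV hierarchy, with the direction of time chosen according to \eqref{H}. See \cite{KPV} for the existence of Schwartz solutions.

\begin{corollary}\label{C4}
Let $u\in C^\infty(J\times I)$ be a solution along which \eqref{EQ} is dispersive. If $u$ is constant on a nonempty open rectangle $J'\times I'$, then it is constant on $J\times I'$.
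\end{corollary}

Unique continuation of this kind is usually derived from Carleman estimates, as in \cite{SaSc}.

The proofs apply Kato's weighted energy identity to $\p_x^ku$ and proceed by induction on $k$, as in \cite{ILP2,SeSm}. The weight is $\sigma^{2k}/(k!)^2$, where $\sigma(x,t)$ is a small radius of analyticity which increases with $x$. Weights of this kind go back to the elliptic theory \cite{MN}. The difficulty is that the Leibniz rule creates terms of size $k^i\p_x^{N-i}$ for every $i$, and at the analytic scale these are all as strong as the dispersion. However, the variation of $\sigma$ multiplies Kato's smoothing term by $k$, and moving one derivative to a lower level of the induction gains a factor $\sigma/k$. Together these two facts absorb all the Leibniz terms. For $b=0$ the radius is built from the solution itself, one derivative at a time.

Section \ref{S2} introduces the weights. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The corollaries and Remark \ref{SHARP} are proved in Section \ref{S6}.

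\section{Construction of the Weight Functions}\label{S2}

From now on $\p=\p_x$ and $j=\lfloor N/2\rfloor$. The space interval is $\Omega=(0,\infty)$ for Theorems \ref{T1} and \ref{T2}, and $\Omega=(0,1)$ for Theorem \ref{T3}. Let $w=w(x)\ge0$ be a smooth function with
\begin{equation}\label{W}
\|w\|_{L^1(\Omega)}+\|w\|_{L^\infty(\Omega)}\le C,\qquad |\p^mw|\le Cw\quad(m\le N+1),
\end{equation}
and define
\[
\theta(x)=\frac{x}{1+x}\exp\Big(-\int_x^{\sup\Omega}w\Big),\qquad
h=\frac{\theta'}{\theta}=\frac1{x(1+x)}+w .
\]
Then $C^{-1}\min(x,1)\le\theta\le\min(x,1)$, $h\le C/\theta$ and $|\p^mh|\le Ch\theta^{-m}$. Given $\epsilon\in(0,1)$ and a function $0\le\tau(t)\le1$, set
\[
\sigma=\epsilon\,\tau(t)\,\theta(x),\qquad \rho_k=\frac{\sigma^k}{k!}.
\]
A second weight $\omega$ will be one of
\begin{equation}\label{OM}
1,\qquad(1+x)^{2b},\qquad\exp\Big(\frac\delta4\Big(2-\frac tT\Big)(1+x)^{1/2j}\Big).
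\end{equation}
In each case we shall know that every $\sqrt\omega\,\p^ku$ is bounded in $L^2(\Omega)$, uniformly in $t$.

We use two kinds of constants. Those denoted by $C_*$ depend only on $F$, $u$, $\omega$ and $P$. Those denoted by $C$ may also depend on the constants in \eqref{W}. Neither kind depends on $\epsilon$, on the indices $k,K$, or on the parameter $\mu$ which will appear in $\tau$. The number $\epsilon$ is chosen last, and every estimate is asserted for sufficiently small $\epsilon$.

For $k\ge1$ put
\[
W=\omega\rho_k^2,\qquad d_k=kh+\frac{\p\omega}{\omega}.
\]
Since $\p\log W=2kh+\p\omega/\omega$, we have
\begin{equation}\label{DW}
\p W\ge d_kW,\qquad d_k\le Ck/\theta,\qquad|\p^mW|\le CWd_k(k/\theta)^{m-1}\quad(1\le m\le N+1).
\end{equation}

Fix the integers
\[
r=2N+10,\qquad n_0=2(r+N+1),\qquad n_1=n_0-r+N,\qquad k_0=4(r+N).
\]
The quantities to be estimated are
\begin{gather*}
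V_k^l=\rho_k\,\p^{n_0+k+l}u,\qquad E_k=\int_\Omega\omega|V_k^0|^2\,dx,\qquad Y_k=\int_\Omega\omega\,d_k|V_k^j|^2\,dx,\\
\cY_k=\sum_{k'=1}^k\frac{Y_{k'}}{(1+k-k')^2},\qquad \cE_k=\epsilon\,(1+kE_k+\cY_k).
\end{gather*}
Terms of size $C\cE_k$ will be negligible. Directly from the definitions,
\begin{equation}\label{SHIFT}
|V_k^l|\le\Big(\frac{2\sigma}{k}\Big)^m|V_{k-m}^{l+m}|,\qquad d_k\le2d_{k-m}\qquad(0\le m\le k/2).
\end{equation}
Since $\rho_k^2d_k\le C\epsilon^2$ for $1\le k<k_0$, we also have
\begin{equation}\label{BASE}
E_k+Y_k\le C\epsilon^2\qquad(1\le k<k_0).
\end{equation}

To measure the coefficients of the equation, we define for $K\ge0$ and $p\in\{3,5\}$ the following functions of $(x,t)$:
\[
[f]=\sum_{i=0}^K(1+i)^p\rho_i|\p^if|,\qquad M_n=\sum_{n'=0}^n[\p^{n'}u].
\]
We write $[f]'$ and $M_n'$ for the same sums restricted to $i\ge1$. Unless otherwise stated, $p=3$. The Leibniz rule and the identity $\p\rho_i=\sigma h\rho_{i-1}$ give
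\begin{equation}\label{ALG}
[fg]\le[f][g],\qquad[f]'\le C_*\sigma[\p f],\qquad\big|\p[f]\big|\le C_*[\p f].
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S3}

We begin with four lemmas. They are stated so as to serve for all three theorems.

\begin{lemma}\label{L1}
Let $n>N$, and let $\Phi$ be a polynomial in $\p^{N+1}u,\dots,\p^nu$ whose coefficients are analytic functions of $\bu$. At any point where $M_n\le C_*$ we have $[\Phi]\le C_*$. If $0\in\mathcal O$ and $\Phi(0)$ denotes the value of $\Phi$ at $u=0$, then also $[\Phi-\Phi(0)]\le C_*M_n$.
\end{lemma}

\begin{proof}
By \eqref{ALG} it suffices to treat $\Phi=\Phi(\bu)$. On the compact range of $\bu$ we have Cauchy estimates $|\p_z^\alpha\Phi|/\alpha!\le C_*R^{-|\alpha|}$ for some $R>0$. The numbers $\rho_i\p^i\Phi(\bu)$ are the coefficients of the formal series in $\zeta$ obtained by inserting $\sum_{i\ge1}\rho_i\p^i\bu\,\zeta^i$ into the Taylor series of $\Phi$ at $\bu(x,t)$. By \eqref{ALG}, $[\bu]'\le C_*\epsilon$. Therefore
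\[
[\Phi(\bu)]'\le C_*\sum_{\alpha\ne0}\big([\bu]'/R\big)^{|\alpha|}\le C_*[\bu]'.
\]
The term $i=0$ is bounded, and $|\Phi(\bu)-\Phi(0)|\le C_*|\bu|$.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $E_k(t)\le1$ for $1\le k<K$. Then at time $t$, for $p=3$ and $p=5$,
\[
\|\sqrt\omega\,M_{n_0-8}\|_{L^2(\Omega)}+\|\sqrt\omega\,M_{n_0-8}\|_{L^\infty(\Omega)}\le C_* .
\]
\end{lemma}

\begin{proof}
Let $n\le n_0-7$ and $i\le K$. If $i+n\le n_0$, then $\sqrt\omega\,\p^{i+n}u$ is bounded in $L^2$ by assumption. Otherwise $k=i+n-n_0$ satisfies $1\le k<K$, and $\rho_i|\p^{i+n}u|\le k^{-7}|V_k^0|$. Since $1+i\le C_*k$, summation gives $\|\sqrt\omega\,M_{n_0-7}\|_{L^2}\le C_*$. The uniform bound follows from \eqref{ALG} and the Sobolev embedding.
\end{proof}

We now differentiate the equation. A factor $\p^mu$ with $m>N$ in $\p^nF(\bu)$ uses at least $m-N$ of the $n$ differentiations. As $2(n_0-r-N)>n_0+1$, no term of $\p^{n_0}F(\bu)$ contains two factors of order at least $n_0-r$. Hence
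\begin{equation}\label{LIN}
\p^{n_0}\p_tu=\sum_{l=-r}^{N}a_l\,\p^{n_0+l}u+g,\qquad a_N=\frac{\p F}{\p z_N}(\bu),
\end{equation}
where $a_l$ and $g$ are as in Lemma \ref{L1} and involve only derivatives of order less than $n_0-r$. There is a formula of the same form for $\p^{n_0+1}\p_tu$. In it $l$ runs up to $N+1$, and the leading coefficient is the same.

On the half-line we set $\tilde a_l=a_l-a_l(0)$ and $M=M_{n_1}$. Here $g(0)=0$, $a_l(0)=0$ for $l<0$, and $a_l(0)=F_l(0)$ for $l\ge0$. On the unit interval we set $\tilde a_l=a_l$ and $M=1+M_{n_1}$. In both settings we shall have
\begin{equation}\label{MB}
\|\sqrt\omega\,M\|_{L^2(\Omega)}+\|M\|_{L^\infty(\Omega)}\le C_* .
\end{equation}
Apply Lemma \ref{L1} to $a_l$, $g$ and their derivatives. This gives, for $m\le N+1$ and $i\le K$,
\begin{equation}\label{COEF}
|\p^m\tilde a_l|\le C_*M,\qquad
\rho_i|\p^i\tilde a_l|+\rho_i|\p^ig|\le C_*\frac{\sigma^{\min(i,2)}}{(1+i)^3}\,M .
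\end{equation}

Let $k\ge k_0$, take $K=k$, and write $V=\p^{n_0+k}u$. If we apply $\p^k$ to \eqref{LIN}, multiply by a matrix function $B$ and pair with $V$, we meet the integrals
\[
I_{l,i}=\binom ki\int_\Omega\big\langle B\,\p^i\tilde a_l\,\p^{n_0+k+l-i}u,V\big\rangle\,dx\quad(0\le i\le k),\qquad
I_g=\int_\Omega\langle B\,\p^kg,V\rangle\,dx .
\]
Integrations by parts produce no boundary terms at $x=0$, where $W=O(x^{2k})$, or at infinity. When $\Omega=(0,1)$ we assume \eqref{SEG} with $x_1=1$. The boundary terms at $x=1$ are then at most $(C\epsilon)^{2k}\le C\epsilon$, and we include them in $\cE_k$ without further comment.

\begin{lemma}\label{L3}
Assume \eqref{MB}.

\textup{(a)} Suppose that $M\le h$, $|B|\le C_*W$ and $|\p^mB|\le CW(k/\theta)^m$. Then the sum of $|I_g|$ and of all $|I_{l,i}|$ with $l\le2j+1$, $(l,i)\ne(2j+1,0)$, is at most
\[
C_*\int kM\omega|V_k^j|^2\,dx+C\cE_k .
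\]

\textup{(b)} Suppose that $\Omega=(0,1)$, $h\ge1$ and $|\p^mB|\le CWd_k(k/\theta)^m$ for $m\ge0$. Then the sum of $|I_g|$ and of all $|I_{l,i}|$ with $l\le2j$, $(l,i)\ne(2j,0)$, is at most $C\cE_k$.

\textup{(c)} Suppose that $F$ is scalar of the form \eqref{SL}, $\Omega=(0,\infty)$, $B=W$ and $M^2\le C_*h$. Then the sum of $|I_g|$ and of all $|I_{l,i}|$ is at most $C(kE_k\cY_k)^{1/2}+C\cE_k$.
\end{lemma}

\begin{proof}
We prove (a) and (b) together, separating three groups of terms.

\underline{Terms with $0\le i\le l$.} Put $n=l-i$, so that $n\le2j$, and integrate by parts $\lfloor n/2\rfloor$ times. In each resulting integral, some number $m$ of derivatives fall on $B\,\p^i\tilde a_l$, and there are two derivatives of $V$ of order at most $j$. These two orders fall short of $j$ by a total of $\Delta=2j-n+m$.

In case (a) the coefficient is bounded by $Ck^iMW(k/\theta)^m$. We have $\Delta\ge m$ and $i+m-\Delta=l-2j$. Thus \eqref{SHIFT} bounds the integral by
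\begin{equation}\label{LOC}
C\epsilon^\Delta k^{l-2j}\int M\omega|V_{k'}^j||V_{k''}^j|\,dx,\qquad k-j\le k',k''\le k .
\end{equation}
If $\Delta\ge1$, this is at most $C\epsilon\cY_k$, because $l-2j\le1$ and $kM\le d_k$. If $\Delta=0$, then $m=0$ and $i\le1$, and the integral is at most $C_*\int kM\omega|V_k^j|^2dx$.

In case (b) the integrand in \eqref{LOC} has an additional factor $d_k$. Now $l\le2j$ and $\Delta\ge1$, so we again obtain $C\epsilon\cY_k$.

\underline{Terms with $i>l$ and $k':=k-i+l-j\ge1$.} Since $\rho_k\binom ki=\rho_i\rho_{k-i}$,
\begin{equation}\label{NONLOC}
|I_{l,i}|\le\int\frac{|B|}{W}\,\omega\,\rho_i|\p^i\tilde a_l|\,|V_{k-i}^l|\,|V_k^0|\,dx .
\end{equation}
Here $k'<k$ and
\begin{equation}\label{UP}
|V_{k-i}^l|=\frac{\rho_{k-i}}{\rho_{k'}}|V_{k'}^j|\le\Big(\frac k\sigma\Big)^{(l-j)_+}|V_{k'}^j| .
\end{equation}
We use \eqref{SHIFT} for $V_k^0$ and \eqref{COEF} for the coefficient, noting that $i\ge2$ when $l\ge2j$. This gives
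\[
\rho_i|\p^i\tilde a_l|\,|V_{k-i}^l|\,|V_k^0|\le C\epsilon\,k^{(l-2j)_+}(1+i)^{-3}M\,|V_{k'}^j||V_{k-j}^j| .
\]
Moreover $k\le C(1+i)k'$, so that $d_k\le C(1+i)d_{k'}$. In both cases we conclude that
\[
|I_{l,i}|\le C\epsilon(1+i)^{-5/2}(Y_{k'}Y_{k-j})^{1/2}.
\]
Since $1+k-k'\le C(1+i)$, the sum of these terms is at most $C\epsilon\cY_k$.

\underline{Remaining terms.} If $i>l$ and $k'\le0$, then $k-i\le j+r$. There are boundedly many such terms, and for them $i\ge2$ and $|V_{k-i}^l|\le C_*$. By \eqref{COEF} and \eqref{NONLOC}, these terms and $I_g$ are bounded by
\[
C\epsilon\int\frac{|B|}{W}\,\omega M|V_k^0|\,dx .
\]
In case (a) this is at most $C\epsilon(1+E_k)$, by \eqref{MB}. In case (b) we use $d_k|V_k^0|\le C|V_{k-j}^j|$ and obtain $C\epsilon(1+Y_{k-j})$.

We turn to (c). Now $\tilde a_l=0$ for $l>\ell$, and $\ell\le j+1$. The hypothesis $M^2\le C_*h$ gives
\begin{equation}\label{CS}
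\int kM\omega|V_{k'}^j||V_k^0|\,dx\le C(k/k')^{1/2}(Y_{k'}\,kE_k)^{1/2}.
\end{equation}
Suppose first that $0\le n=l-i\le j$. We apply \eqref{SHIFT} to $\p^nV$ without integrating by parts. As $i-(j-n)=l-j\le1$, the term is bounded by a multiple of the left side of \eqref{CS}, with $k'=k-j+n$.

The only other possibility with $i\le l$ is $i=0$ and $l=\ell=j+1$. This integer is odd, so
\[
I_{\ell,0}=-\frac12\sum_{m=1}^{\ell}\binom\ell m\int\p^m(W\tilde a_\ell)\,\p^{\ell-m}V\,V\,dx .
\]
By \eqref{DW} and \eqref{SHIFT}, the $m$th term is at most $C\int(1+d_k)M\omega|V^j_{k-m+1}||V_k^0|\,dx$. The contribution of $1$ is covered by \eqref{CS}. The contribution of $d_k$ is at most $C\epsilon\cY_k$, after applying \eqref{SHIFT} to $V_k^0$.

Next let $i>l$ and $k'\ge1$. Then \eqref{COEF}, \eqref{NONLOC}, \eqref{UP} and \eqref{CS} give
\[
|I_{l,i}|\le C(1+i)^{-5/2}(Y_{k'}\,kE_k)^{1/2},
\]
and we sum by the Cauchy--Schwarz inequality. The remaining terms are treated as in (a).
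\end{proof}

The last lemma handles the principal term.

\begin{lemma}\label{L4}
Let $P$ be a bounded symmetric matrix function with $|\p^mP|\le C_*M$ for $1\le m\le2j+1$, and suppose that $M\le h$. Then
\[
\int\langle WP\,\p^{2j+1}V,V\rangle\,dx=(-1)^{j+1}\frac{2j+1}2\int\p W\,\langle P\p^jV,\p^jV\rangle\,dx+\mathcal R,
\]
where $|\mathcal R|\le C_*\int M\omega|V_k^j|^2dx+C\cE_k$. If $P$ is constant, then $|\mathcal R|\le C\cE_k$ without any condition on $M$. Also $|\int W\p^lV\cdot V\,dx|\le C\cE_k$ for odd $l$ with $1\le l<2j+1$.
\end{lemma}

\begin{proof}
For symmetric $B$, integration by parts gives, up to boundary terms,
\[
\int\langle B\,\p^{2n+1}V,V\rangle\,dx=\sum_{m=0}^n\gamma_{n,m}\int\langle\p^{2m+1}B\,\p^{n-m}V,\p^{n-m}V\rangle\,dx,
\]
with constants $\gamma_{n,m}$ and $\gamma_{n,0}=(-1)^{n+1}(2n+1)/2$. Take $B=WP$ or $B=W$. By \eqref{DW}, $|\p^{2m+1}B|\le CWd_k(k/\theta)^{2m}$. Hence \eqref{SHIFT} shows that every term with $n\le j$ and $n-m<j$ is at most $C\epsilon^2Y_{k-(j-n+m)}$. In the term with $n=j$ and $m=0$ we write $\p B=\p W\,P+W\,\p P$.
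\end{proof}

We can now prove Theorem \ref{T1}. Take $\omega=(1+x)^{2b}$ and $\tau=e^{-\mu t}$. We shall prove by induction that
\begin{equation}\label{IND}
\sup_{0\le t\le T}E_k\le1,\qquad\int_0^TY_k\,dt\le1 .
\end{equation}
For $1\le k<k_0$ this follows from \eqref{BASE}. Let $k\ge k_0$ and assume \eqref{IND} for all smaller indices. Lemma \ref{L2} then gives \eqref{MB} and
\begin{equation}\label{MD}
M\le C_*(1+x)^{-b}.
\end{equation}

We have $\frac12E_k'+\mu kE_k=\int WV\p_tV\,dx$, and we expand the right side using \eqref{LIN}. By \eqref{H}, the function $P=(-1)^ja_N$ is bounded below by some $\lambda\in(0,1]$. So by \eqref{DW}, the main term in Lemma \ref{L4} contributes at most $-\lambda Y_k$. The constants $a_l(0)$ with $l<N$ contribute at most $C\cE_k+C_*E_k$, by \eqref{H} and Lemma \ref{L4}. All other terms are integrals $I_{l,i}$ or $I_g$ with $B=W$.

\medskip
\underline{Case $b>1$.} Take $w=\Lambda(1+x)^{-b}$. By \eqref{MD}, $M\le(C_*/\Lambda)h$. We fix $\Lambda$ so large that $M\le h$ and that the terms with constant $C_*$ in Lemmas \ref{L3}(a) and \ref{L4} add up to at most $\lambda Y_k/2$. It follows that
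\begin{equation}\label{MAIN}
\frac12E_k'+\frac\lambda2Y_k+\mu kE_k\le C(kE_k\cY_k)^{1/2}+CkE_k+C\epsilon(1+\cY_k).
\end{equation}
The first term on the right is needed only in the next case. Apply Young's inequality, choose $\mu$ large, and then choose $\epsilon$ small, so that
\[
\frac12E_k'+\frac\lambda2Y_k\le\frac\lambda8\cY_k+C\epsilon .
\]
Since $\sum_{m\ge1}(1+m)^{-2}<1$, the induction hypothesis yields
\[
E_k(t)+\frac{3\lambda}4\int_0^tY_k\le E_k(0)+\frac\lambda4+C\epsilon .
\]
By \eqref{AN}, $E_k(0)\le C\epsilon$ uniformly in $k$. The right side is therefore at most $\lambda/2$, which proves \eqref{IND}.

\medskip
\underline{Case $b=0$.} Now $a_N$ is constant. Lemmas \ref{L3}(c) and \ref{L4} give \eqref{MAIN}, and hence the inductive step, provided that
\begin{equation}\label{NEED}
M^2\le C_*w .
\end{equation}
The required values of $\mu$ and $\epsilon$ depend only on the constants in \eqref{W} and \eqref{NEED}. No fixed weight need satisfy \eqref{NEED}. We therefore construct weights
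\[
0=w_{-1}\le w_0\le w_1\le\cdots
\]
which obey \eqref{W} with uniform constants, such that \eqref{IND} holds for $1\le k\le K$ when $w=w_K$.

Suppose that $w_{K-1}$ has been constructed. With $\rho_K$ formed from $w_{K-1}$, define
\[
q_K(x)=\sup_{0\le t\le T}\ \sum_{n=0}^{n_1+1}(1+K)^3\rho_K|\p^{K+n}u| .
\]
The function $\rho_K$ does not increase with $t$, and $\p_t\p^nu=\p^nF(\bu)$ involves derivatives of order at most $n_1+N+1=n_0-9$. We apply Lemmas \ref{L1} and \ref{L2} with $p=5$, and obtain
\[
q_K(x)\le\frac{C_*}{(1+K)^2}\Big(M_{n_0-9}(x,0)+\int_0^TM_{n_0-9}(x,t)\,dt\Big),\qquad
\|q_K\|_{L^2}\le\frac{C_*}{(1+K)^2}.
\]
Now set
\[
w_K(x)=\int_0^\infty\operatorname{sech}(x-y)\Big(\sum_{i=0}^Kq_i(y)\Big)^2dy .
\]
Then $w_K\ge w_{K-1}$, and $w_K$ satisfies \eqref{W} with constants $C_*$.

Increasing $w$ decreases $\theta$. Hence the function $M_{n_1+1}$ formed from $w_K$, truncated at any index $k\le K$, is at most $\sum_{i\le K}q_i$. By \eqref{ALG} and the Sobolev embedding,
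\[
M(x,t)^2\le C_*\int_x^{x+1}M_{n_1+1}(y,t)^2\,dy\le C_*w_K(x).
\]
This is \eqref{NEED}. We may therefore run the induction on $k=1,\dots,K$ afresh with the weight $w_K$, and the construction continues.

\medskip
In both cases $\theta\ge C^{-1}\min(x,1)$, with $C$ independent of $K$. Thus \eqref{IND} gives
\[
\|(1+x)^b\min(x,1)^k\,\p^{n_0+k}u(t)\|_{L^2(0,\infty)}\le C_1^k\,k!\qquad(k\ge1,\ 0\le t\le T),
\]
where $C_1=Ce^{\mu T}/\epsilon$. Theorem \ref{T1} follows.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

We first show that the decay persists.

\begin{lemma}\label{L5}
Under the hypotheses of Theorem \ref{T2}, for every $k\ge0$,
\[
\sup_{0\le t\le T}\int_0^\infty e^{\delta x^{1/2j}}(\p^ku)^2\,dx<\infty .
\]
\end{lemma}

\begin{proof}
For $x\ge R$, with $R$ large, $\bu$ lies in a small ball around the origin. There $F(\bu)=\sum_l\hat a_l\p^lu$, where $\hat a_l=\int_0^1F_l(\varsigma\bu)\,d\varsigma$. Each derivative of $\hat a_l-F_l(0)$, including that of order zero, is $O((1+x)^{-b})$. For $0<\eta<1$ let
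\[
\psi=\frac{\Psi}{1+\eta\Psi}\exp\Big(-\Lambda\int_x^\infty(1+y)^{-b}dy\Big),\qquad\Psi=e^{2\delta(1+x)^{1/2j}}.
\]
Then $\psi'\ge\Lambda(1+x)^{-b}\psi$ and $|\p^m\psi|\le C\psi'\le C\psi$ for $1\le m\le N$, uniformly in $\eta$.

Multiply the equation by $\psi u$ and integrate by parts over $(R,\infty)$. By \eqref{H}, for $\Lambda$ large there is $\lambda>0$ such that
\[
\frac{d}{dt}\int_R^\infty\psi u^2+\lambda\int_R^\infty\psi'(\p^ju)^2\le C+C\sum_{l<j}\int_R^\infty\psi'(\p^lu)^2+C\int_R^\infty\psi u^2 .
\]
The function $\psi'$ varies by a bounded factor on unit intervals. By interpolation on such intervals, the sum over $l<j$ can be absorbed at the cost of another term $C\int\psi u^2$. We apply Gronwall's inequality and let $\eta\to0$. This bounds $e^{\delta x^{1/2j}}u(t)$ in $L^2$.

To finish, multiply the inequality
\[
\|\p^ku\|_{L^2(n,n+1)}^2\le C_k\|u\|_{L^2(n,n+1)}\|u\|_{H^{2k}(n,n+1)}
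\]
by $e^{\delta n^{1/2j}}$, sum over $n$, and use the Cauchy--Schwarz inequality.
\end{proof}

We may now use the third weight in \eqref{OM}, together with
\[
w=\Lambda(1+x)^{-2},\qquad\tau=\frac tT\,e^{-\mu t}.
\]
We repeat the induction \eqref{IND} of the case $b>1$. Lemma \ref{L2} gives $M\le C_*(1+x)^{-2}$, and now $E_k(0)=0$ for all $k\ge1$. The only new terms come from
\[
\frac{\p_tW}{2W}=\frac kt-\mu k-\frac{\delta}{8T}(1+x)^{1/2j}.
\]
Where $k/t\le\frac{\delta}{8T}(1+x)^{1/2j}$, the last term absorbs the first. Elsewhere $t/k\le C(1+x)^{-1/2j}$. Since $\sigma\le\epsilon t/T$, \eqref{SHIFT} gives there
\[
\frac kt|V_k^0|^2\le C\epsilon^{2j}\Big(\frac tk\Big)^{2j-1}|V_{k-j}^j|^2
\le C\epsilon\,(1+x)^{\frac1{2j}-1}|V_{k-j}^j|^2
\le C\epsilon\,\frac{\p\omega}{\omega}|V_{k-j}^j|^2 .
\]
So the new terms contribute at most $C\epsilon Y_{k-j}$. Hence \eqref{MAIN} holds, and \eqref{IND} follows for all $k$. In particular
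\[
\|\min(x,1)^k\,\p^{n_0+k}u(t)\|_{L^2(0,\infty)}\le(C_1/t)^k\,k!
\]
for some $C_1$. This proves Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T3}}\label{S5}

Condition \eqref{DISP} is preserved by affine changes of $x$ and of $t$, including reflections. It therefore suffices to treat a solution which is smooth on $[0,1]^2$ and satisfies \eqref{SEG} with $x_1=1$, and to prove that
\begin{equation}\label{GOAL}
|\p^iu(x,t)|\le C\Big(\frac{C}{x\,t(1-t)}\Big)^ii!\qquad(i\ge0).
\end{equation}
Take $\Omega=(0,1)$, $\omega=1$, $w=\Lambda\ge1$ and $\tau=t(1-t)$.

The energy used below has no sign. This does no harm, because $\tau$ vanishes at both ends of the time interval. It does mean that the induction controls only the quantities
\begin{equation}\label{IND3}
\int_0^1Y_k\,dt\le1 .
\end{equation}
Accordingly we need a substitute for Lemma \ref{L2}.

\begin{lemma}\label{L6}
If \eqref{IND3} holds for $1\le k<K$, then $M\le C_*$ on $[0,1]^2$.
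\end{lemma}

\begin{proof}
Let $n\le n_0-7$ and $i\le K$. If $k=i+n-n_0-j\ge1$, then $k<K$ and $\rho_i|\p^{i+n}u|\le k^{-7}|V_k^j|$. Since $d_k\ge1$, it follows that $M_{n_0-7}$ is bounded by $C_*$ in $L^2([0,1]^2)$. By \eqref{ALG},
\[
\sup_x\int_0^1M_{n_0-8}(x,t)\,dt\le C_* .
\]

Fix $x$. The function $M_{n_1}'(x,\cdot)$ vanishes at $t=0$, and $M_{n_1}\le C_*$ as long as $M_{n_1}'\le1$. For $n\le n_1+1$, each term of $\p^nF(\bu)$ contains at most one derivative of order greater than $n_1$. So Lemma \ref{L1} and \eqref{ALG} give $[\p^nF(\bu)]\le C_*(1+M_{n_1+N+1})$. Also $|\p_t\rho_i|\le\epsilon\rho_{i-1}$. Hence, as long as $M_{n_1}'\le1$,
\[
|\p_tM_{n_1}'|\le C_*\epsilon\,(1+M_{n_0-9}).
\]
A continuity argument shows that $M_{n_1}'\le C_*\epsilon$ for all $t\in[0,1]$.
\end{proof}

For $1\le k<k_0$, \eqref{IND3} follows from \eqref{BASE}. Let $k\ge k_0$ and assume \eqref{IND3} for all smaller indices. By Lemma \ref{L6}, \eqref{MB} holds and $M\le(C_*/\Lambda)h$. We take $\Lambda$ so large that $M\le h$. By \eqref{SHIFT}, $kE_k\le C\epsilon Y_{k-j}$, and so $\cE_k\le C\epsilon(1+\cY_k)$. Put
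\[
S=WPA^{-1},\qquad\mathcal D=\iint\p W\,\langle P\p^jV,\p^jV\rangle\,dx\,dt .
\]
Then $SA=WP$, and $\mathcal D\ge\lambda\int_0^1Y_k\,dt$, where $\lambda>0$ is a lower bound for $P$. We write $\approx$ for equality up to an error of size at most
\begin{equation}\label{ERR}
\frac{C_*}{\Lambda}\int_0^1Y_k\,dt+C\epsilon\Big(1+\int_0^1\cY_k\,dt\Big).
\end{equation}
We have $|\p_tS|\le CkW/\tau$ and $\sigma\le\epsilon\tau$. For $e=0,1$, \eqref{SHIFT} therefore gives
\begin{equation}\label{TIME}
\int|\p_tS|\,|\p^eV|\,|V|\,dx\le C\,\frac k\tau\Big(\frac{\epsilon\tau}{k}\Big)^{2j-e}(Y_{k-j+e}Y_{k-j})^{1/2}\le C\epsilon\cY_k .
\end{equation}

\medskip
\underline{Case $N=2j+1$.} The matrix $S$ is symmetric and vanishes at $t=0,1$. By \eqref{TIME},
\[
\iint\langle S\p_tV,V\rangle=-\frac12\iint\langle\p_tS\,V,V\rangle\approx0 .
\]
On the other hand, by \eqref{LIN}, Lemma \ref{L3}(a) with $B=S$, and Lemma \ref{L4},
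\[
\iint\langle S\p_tV,V\rangle\approx(-1)^{j+1}\frac{2j+1}2\,\mathcal D .
\]

\medskip
\underline{Case $N=2j$.} The matrix $S$ is antisymmetric. Integrate $\p_t\langle S\p V,V\rangle$ over the square, and integrate by parts in $x$ in the term $\langle S\p V,\p_tV\rangle$. The boundary term at $x=1$ is $O(\epsilon)$, since \eqref{SEG} and the argument of Lemma \ref{L1} give $|\p^n\p_tu(1,t)|\le C^{n+1}n!$. We obtain
\[
\iint\langle S\p\p_tV,V\rangle+\frac12\iint\langle\p S\,\p_tV,V\rangle\approx-\frac12\iint\langle\p_tS\,\p V,V\rangle\approx0 .
\]

In the first integral we use the version of \eqref{LIN} for $\p^{n_0+1}\p_tu$, which has order $2j+1$. Lemmas \ref{L3}(a) and \ref{L4} give
\[
\iint\langle S\p\p_tV,V\rangle\approx(-1)^{j+1}\frac{2j+1}2\,\mathcal D .
\]
In the second integral we use \eqref{LIN} and Lemma \ref{L3}(b) with $B=\p S$. This leaves only $\iint\langle\p S\,A\,\p^{2j}V,V\rangle$, which we integrate by parts $j$ times. The terms in which a derivative falls on $\p S\,A$ are at most $C\epsilon\int\cY_k\,dt$, by \eqref{DW} and \eqref{SHIFT}. Since $|\p S\,A-\p W\,P|\le C_*W$, we find
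\[
\iint\langle\p S\,\p_tV,V\rangle\approx(-1)^j\mathcal D .
\]
Adding the two contributions gives $(-1)^{j+1}j\,\mathcal D\approx0$.

\medskip
In both cases $\lambda\int_0^1Y_k\,dt$ is bounded by \eqref{ERR}. By the induction hypothesis, $\int_0^1\cY_k\,dt\le1+\int_0^1Y_k\,dt$. Choosing $\Lambda$ large and then $\epsilon$ small, independently of $k$, we obtain \eqref{IND3}.

Lemma \ref{L6} now applies for every $K$ and gives $\rho_i|\p^iu|\le C_*$ for all $i$. This is \eqref{GOAL}, and it proves the first assertion of the theorem. For the second, suppose that $(x_1,t_1)\notin\operatorname{Sing}u$. Then \eqref{SEG} holds on an open interval around $t_1$, so no point of $J\times\{t_1\}$ belongs to $\operatorname{Sing}u$.\qed

\section{Proof of the Corollaries and of Remark \ref{SHARP}}\label{S6}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem B, for every $\nu\ge0$ the function $u(x+x_0+1-\nu t,t)$ is of class $\mathcal C_0$. It solves an equation satisfying \eqref{H} and \eqref{SL}, with $j=2$ and $\ell=3$. By Theorem \ref{T1}, $u(\cdot,t)$ is real analytic on $(x_0+1-\nu t,\infty)$. Now let $\nu\to\infty$.

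Two solutions as in the last assertion agree on all of $\R$ at the given time, by analyticity. Equation \eqref{KDV5} is invariant under $(x,t)\mapsto(-x,-t)$. Hence the uniqueness statement in Theorem B applies in both directions of time, and the solutions are identical.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C2} and \ref{C3}]
In the setting of Theorem A, let $0<t_0<t_1<T$. On the interval $[t_0,t_1]$, every spatial translate of $u$ is of class $\mathcal C_2$ and has exponentially decaying data. The equation satisfies \eqref{H}, so Theorem \ref{T2} applies.

For Corollary \ref{C3}, apply Theorem \ref{T1} or Theorem \ref{T2} to $u(x+x_0-\nu t,t)$, with a suitable $x_0$, and let $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Condition \eqref{SEG} holds on $\{x_1\}\times I'$ for any $x_1\in J'$. By Theorem \ref{T3}, $u(\cdot,t)$ is real analytic on $J$ for $t\in I'$. It is therefore constant there.
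\end{proof}

\begin{proof}[Proof of Remark \ref{SHARP}]
Let $0<\gamma<1$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The function
\[
u(x,t)=\int_\R e^{ix\xi+i(t-1)\xi^N}e^{-\langle\xi\rangle^\gamma}\,d\xi
\]
is a real Schwartz solution of $\p_tu=(-1)^j\p^Nu$, where $N=2j+1$. We have
\[
|\p^{2k}u(0,1)|=\int\xi^{2k}e^{-\langle\xi\rangle^\gamma}d\xi\ge c\,\Gamma\Big(\frac{2k+1}{\gamma}\Big),
\]
so $u(\cdot,1)$ is not analytic at the origin. By Plancherel's theorem, $\|\p^ku_0\|_{L^2}\le C^{k+1}(k!)^{1/\gamma}$. Thus $u_0$ has Gevrey regularity of order $1/\gamma$.

For large $x$ put $R=c\,x^{1/2j}$ with $c$ small. On the rectangle $|\operatorname{Re}\xi|\le R$, $0\le\operatorname{Im}\xi\le\frac12$, we have
\[
\operatorname{Im}(x\xi-\xi^N)\ge\frac x2\operatorname{Im}\xi .
\]
In the integral for $u_0(x)$, replace the segment $[-R,R]$ by the other three sides of this rectangle. The top side contributes $O(e^{-x/4})$. The vertical sides and the real tails contribute $O(e^{-c'R^\gamma})$. Hence $|u_0(x)|\le C\exp(-c''x^{\gamma/2j})$ for $x>0$.

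The translate $u(x-1,t)$ has the same properties, and its singularity lies in the half-line $x>0$. Since $\gamma$ may be arbitrarily close to $1$, both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Alinhac and G. M\'etivier, \emph{Propagation de l'analyticit\'e des solutions de syst\`emes hyperboliques non-lin\'eaires}, Invent. Math. 75 (1984).

\bibitem{BHK} A. de Bouard, N. Hayashi and K. Kato, \emph{Gevrey regularizing effect for the (generalized) Korteweg--de Vries equation and nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995).

\bibitem{BM} L. Boutet de Monvel, \emph{Propagation des singularit\'es des solutions d'\'equations analogues \`a l'\'equation de Schr\"odinger}, Lecture Notes in Math. 459, Springer, 1975.

\bibitem{CKS} W. Craig, T. Kappeler and W. Strauss, \emph{Gain of regularity for equations of KdV type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992).

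\bibitem{GR} C. Garz\'on and O. Ria\~no, \emph{On Kato's smoothing effects for KdV and Benjamin type equations}, arXiv:2605.30009.

\bibitem{ILP1} P. Isaza, F. Linares and G. Ponce, \emph{Decay properties for solutions of fifth order nonlinear dispersive equations}, J. Differential Equations 258 (2015).

\bibitem{ILP2} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularity and decay of solutions to the $k$-generalized Korteweg--de Vries equation}, Comm. Partial Differential Equations 40 (2015).

\bibitem{KO} K. Kato and T. Ogawa, \emph{Analyticity and smoothing effect for the Korteweg de Vries equation with a single point singularity}, Math. Ann. 316 (2000).

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).

\bibitem{KM} T. Kato and K. Masuda, \emph{Nonlinear evolution equations and analyticity I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986).

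\bibitem{KLPV} C. E. Kenig, F. Linares, G. Ponce and L. Vega, \emph{On the regularity of solutions to the $k$-generalized Korteweg--de Vries equation}, arXiv:1606.03715.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Higher-order nonlinear dispersive equations}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem{Kw} S. Kwon, \emph{On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map}, J. Differential Equations 245 (2008).

\bibitem{La} R. Lascar, \emph{Propagation des singularit\'es des solutions d'\'equations pseudo-diff\'erentielles quasi homog\`enes}, Ann. Inst. Fourier 27 (1977).

\bibitem{LL} C. Laurent and C. Loyola, \emph{Global propagation of analyticity and unique continuation for semilinear waves}, preprint, 2024.

\bibitem{LPS} F. Linares, G. Ponce and D. L. Smith, \emph{On the regularity of solutions to a class of nonlinear dispersive equations}, arXiv:1510.02512.

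\bibitem{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10 (1957).

\bibitem{RZ} L. Robbiano and C. Zuily, \emph{Microlocal analytic smoothing effect for the Schr\"odinger equation}, Duke Math. J. 100 (1999).

\bibitem{Ry} A. Rybkin, \emph{Spatial analyticity of solutions to integrable systems. I. The KdV case}, Comm. Partial Differential Equations 38 (2013).

\bibitem{SaSc} J.-C. Saut and B. Scheurer, \emph{Unique continuation for some evolution equations}, J. Differential Equations 66 (1987).

\bibitem{SeSm} J. Segata and D. L. Smith, \emph{Propagation of regularity and persistence of decay for fifth order dispersive models}, arXiv:1502.01796.

\bibitem{Sh} M. Shan, \emph{The propagation of regularity and dispersive blow-up phenomenon to higher-order generalized KdV equations}, arXiv:2408.14741.

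\bibitem{Ta} S. Tarama, \emph{Analyticity of solutions of the Korteweg--de Vries equation}, J. Math. Kyoto Univ. 44 (2004).

\end{thebibliography}

\end{document}
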